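\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,slashed}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Dirac}{\mathcal D}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Lrad}{\Lambda_{\rm rad}}
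\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Zero modes and symmetry breaking in the Keller problem]{Zero modes and symmetry breaking in the Keller problem for Dirac operators with Lorentz scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the smallest distance $\Lambda(\alpha)$ between the origin and the spectrum of the Dirac operator $\Dirac_m-V\beta$ in $\R^d$, among real potentials with $\nrm{V}{L^p}\le\alpha$, where $p>d$. We prove that smooth compactly supported potentials can create zero modes in every dimension $d\ge3$, even under the constraint $0\le V\le(1+\eps)m$, which is optimal. The case $d=3$ settles a conjecture of Gontier and Van Den Bosch. In dimension $2$, where zero modes do not exist, we prove that $\Lambda(\alpha)$ is of exact order $\alpha^{-p}$ for large $\alpha$, whereas radial potentials only reach $\alpha^{-p}\log\alpha$. In every dimension $d\ge2$, the optimal potential is unique up to translations, radial and positive when $\Lambda(\alpha)$ is close to $m$, and no optimal potential is radial when $\Lambda(\alpha)$ is close to $0$.
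\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Keller~\cite{Kel} asked how low the first eigenvalue of $-\Delta-V$ can be when the $L^p$ norm of $V$ is given. For Schr\"odinger operators, the optimal potentials are radial, and they are powers of the ground state of a nonlinear Schr\"odinger equation~\cite{LT,CFL}. The question was extended to Dirac operators with electric potentials in~\cite{DGPV}, and recently, by Gontier and Van Den Bosch~\cite{GV}, to the operator
\[
 H_V:=\Dirac_m-V\beta=-\ri\boldsymbol\alpha\cdot\nabla+(m-V)\beta\qquad\text{on }L^2(\R^d,\C^N).
\]
Here $m>0$, $N=2^{\lfloor(d+1)/2\rfloor}$, the matrices $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian involutions, and $V\in L^p(\R^d,\R)$ with $d<p<\infty$. With $\lambda_1(V):=\dist(0,\sigma(H_V))$, the Keller problem and its critical mass are
\[
 \boxed{\Lambda(\alpha):=\inf\big\{\lambda_1(V),\ \nrm{V}{L^p}\le\alpha\big\}}
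 \qquad\text{and}\qquad
 \alpha_*(p,d):=\inf\{\alpha>0,\ \Lambda(\alpha)=0\}\in(0,+\infty].
\]

The main theorem of~\cite{GV} states that the infimum $\Lambda(\alpha)$ is always attained, and that $\Lambda$ decreases continuously from $m$ to $0$ on $(0,\alpha_*)$. On this interval, optimal potentials have norm $\alpha$ and are of the form $V=f(\langle\phi,\beta\phi\rangle_{\C^N})$, where $\phi\in L^2\cap L^\infty$ is a continuous solution of the Soler equation
\begin{equation}\label{eq:Soler}
 \Dirac_m\phi-f\big(\langle\phi,\beta\phi\rangle_{\C^N}\big)\beta\phi=\Lambda(\alpha)\phi,
 \qquad f(s):=|s|^{q-1}s,\qquad q:=\frac1{p-1}.
\end{equation}
(If $4$ divides $d$, one may have to reflect $V$ in a hyperplane to make the eigenvalue positive.) That theorem leaves open whether $\Lambda$ reaches zero, how fast it decays if it does not, and what the optimal potentials look like. For $d=1$ these questions are answered in~\cite{GV} by explicit formulas. The present article addresses them for all $d\ge2$.

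\medskip

It is shown in~\cite{GV} that $H_V$ has no zero mode if $d\le2$, or if $V$ is radial, and it is conjectured there that $\alpha_*(p,3)<\infty$. Our first result proves this conjecture, together with its analogue in all higher dimensions.

\begin{theorem}[Zero modes in all dimensions $d\ge3$]\label{thm:zero}
Let $d\ge3$, $m>0$ and $\eps>0$. There is $V\in C_c^\infty(\R^d,\R)$ with
\[
 0\le V\le(1+\eps)m
\]
such that $0$ is an eigenvalue of $\Dirac_m-V\beta$. In particular, $\alpha_*(p,d)<\infty$ for all $p>d$, and $\alpha_*(p,d)\to m$ as $p\to\infty$.
\end{theorem}

So the critical mass is finite if and only if $d\ge3$. One cannot take $\eps=0$, see Section~\ref{sec:prelim}. The authors of~\cite{GV} mention an unpublished machine-generated construction for $d=3$, which they had not verified and which they defer to a later work. We have not seen that construction.

\medskip

In dimension $2$, the results of~\cite{GV} give $0<\Lambda(\alpha)\le C\alpha^{-p/2}$. Our second result gives the exact order.

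\begin{theorem}[Sharp decay in dimension $d=2$]\label{thm:2d}
Let $d=2$ and $p>2$. There are $0<c\le C<\infty$, depending only on $p$, such that
\[
 \forall\alpha>0,\qquad \frac{c\,m}{1+m^{2-p}\alpha^p}\le\Lambda(\alpha)\le\frac{C\,m}{1+m^{2-p}\alpha^p}.
\]
\end{theorem}

These results should be compared with the radial problem. Let $\Lrad(\alpha)$ be the infimum of $\lambda_1(V)$ over the radial potentials with $\nrm{V}{L^p}\le\alpha$.

\begin{proposition}[Sharp decay for radial potentials]\label{prop:radial}
Let $d\ge2$ and $p>d$. Then $\Lrad(\alpha)>0$ for all $\alpha>0$. There are $0<c\le C<\infty$, depending on $d,p,m$, such that for all large $\alpha$,
\[
 c\Big(\frac{\log\alpha}{\alpha^p}\Big)^{\frac1{d-1}}\le\Lrad(\alpha)\le C\Big(\frac{\log\alpha}{\alpha^p}\Big)^{\frac1{d-1}}.
\]
\end{proposition}

Our last result describes the optimal potentials at both ends of the curve $\Lambda$.

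\begin{theorem}[Symmetry and symmetry breaking]\label{thm:symmetry}
Let $d\ge2$ and $p>d$. There are $0<\alpha_-\le\alpha_+<\alpha_*(p,d)$ with the following properties.
\begin{enumerate}
\item If $\alpha<\alpha_-$, the optimal potential is unique up to translations. It is positive, and radial about some point.
\item If $\alpha>\alpha_+$, then $\Lambda(\alpha)<\Lrad(\alpha)$. No optimal potential is radial about any point.
\end{enumerate}
\end{theorem}

Positivity for small $\alpha$ was conjectured in~\cite[Section~4.2]{GV}, and symmetry breaking was observed numerically in~\cite[Appendix~B]{GV} for $d=2$ and $p=3$. The second point shows that, for every sufficiently small positive frequency, equation~\eqref{eq:Soler} has a solitary wave whose density $\langle\phi,\beta\phi\rangle_{\C^N}$ is not radial. We do not determine the value of $\alpha_*$ or the best constants in Theorem~\ref{thm:2d}, and we do not know whether one can take $\alpha_-=\alpha_+$.

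\medskip

Let us describe the proofs and the ideas that they borrow. For Theorem~\ref{thm:zero}, we show that a large, rapidly oscillating scalar mass without mirror symmetry can act as a matrix potential given by a $3$-form. This is where three dimensions are needed. Further oscillations then produce all forms of degree $0$ or $3$ modulo $4$. In this larger class there is an explicit zero mode, modelled on those of Loss and Yau~\cite{LY} (see also~\cite{DM,FL}), and Brouwer's theorem turns it into an exact zero mode of a scalar potential. Effective potentials for two-dimensional Dirac operators were obtained by homogenization in~\cite{BD,KL}. Producing brackets by oscillations is classical for differential equations~\cite{KJ}, and the stability argument is in the spirit of Colin de Verdi\`ere~\cite{CdV}.

Theorem~\ref{thm:2d} uses the primitive of the square of a solution. This is the tool of~\cite[Section~5.2]{GV}, and it is well known in the study of the planar Ising model~\cite{CS,Park}. For the lower bound, we control the primitive by a winding number argument. For the upper bound, we choose it so that the mass changes sign along a space-filling curve, built like Osgood's curve of positive area~\cite{Osg}.

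Finally, small $\alpha$ corresponds to the nonrelativistic limit, in which symmetric solitary waves were constructed by Boussa\"id and Comech~\cite{BC}. We prove that every optimizer belongs to such a branch.

\section{The Dirac operator in real form}\label{sec:prelim}

\subsection{First properties}

From now on $p>d\ge2$, so that $H_V$ is self-adjoint on $H^1$, with essential spectrum $\R\setminus(-m,m)$. The substitution $(m,V)\mapsto(tm,tV(t\,\cdot))$ multiplies $\lambda_1$ by $t$ and $\nrm{V}{L^p}^p$ by $t^{p-d}$, so the value of $m$ is irrelevant. We use the following bounds from~\cite[Section~2.2]{GV}:
\begin{equation}\label{eq:apriori}
 \lambda_1(V)^2\le\inf\sigma\big(-\Delta+(m-V)^2\big),\qquad
 \lambda_1(V)\ge m-c_{d,p}\,m^{d/p}\nrm{V}{L^p},
\end{equation}
where $c_{d,p}^p=(4\pi)^{-d/2}\,\Gamma(\frac{p-d}2)/\Gamma(\frac p2)$.

The matrices $\gamma_j:=-\ri\beta\alpha_j$ are anticommuting Hermitian involutions, which anticommute with $\beta$. With $M:=m-V$, we have $\beta H_V=\bgamma\cdot\nabla+M$, and therefore
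\begin{equation}\label{eq:lambda1}
 \lambda_1(V)=\inf\big\{\nrm{(\bgamma\cdot\nabla+M)\psi}{L^2},\quad\psi\in H^1,\quad\nrm{\psi}{L^2}=1\big\}.
\end{equation}
Since $\bgamma\cdot\nabla$ is skew-adjoint, any $\psi\in\Ker H_V$ satisfies $\int M|\psi|^2=0$. If $V\le m$, this gives $M\psi=0$, then $\bgamma\cdot\nabla\psi=0$, and $\psi=0$. So Theorem~\ref{thm:zero} is false for $\eps=0$.

\subsection{The Clifford algebra}

Let $\cC$ be the real algebra generated by $e_1,\dots,e_d$, with the relations $e_je_k+e_ke_j=2\delta_{jk}$. We identify $x\in\R^d$ with $\sum x_je_j$. The ordered products $e_I$, for $I\subset\{1,\dots,d\}$, form a basis of $\cC$, which we declare orthonormal. We use three involutions:
\begin{itemize}
\item the automorphism $a\mapsto\hat a$ with $\hat e_j=-e_j$;
\item the anti-automorphism $a\mapsto a^*$ with $e_j^*=e_j$;
\item their composition $a\mapsto a^\dagger$, an anti-automorphism with $e_j^\dagger=-e_j$.
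\end{itemize}
If $|I|=k$, then $e_I^*=e_I^{-1}=(-1)^{k(k-1)/2}e_I$ and $e_I^\dagger=(-1)^{k(k+1)/2}e_I$. Left (resp.\ right) multiplication by $a^*$ is the adjoint of left (resp.\ right) multiplication by $a$. We write $\nrm{a}{\rm op}$ for the norm of left multiplication by $a$, and we set
\[
 \cS:=\{a\in\cC,\ a^\dagger=a\}=\operatorname{span}\{e_I,\ |I|\equiv0\text{ or }3\ (\mathrm{mod}\ 4)\}.
\]

For $\cC$-valued functions, we define $\ds u:=\sum e_j\partial_ju$ and $[u,v]:=\int u^\dagger v\in\cC$. We have $[u,v]^\dagger=[v,u]$. If $W$ is bounded with values in $\cS$ and $u,v\in H^1$, an integration by parts gives
\begin{equation}\label{eq:sym}
 [(\ds+W)u,v]=[u,(\ds+W)v],\qquad\text{hence}\qquad[u,(\ds+W)u]\in\cS.
\end{equation}

The representation $\pi$ of $\cC$ defined by $\pi(e_j)=\gamma_j$ is injective. Indeed, for $I\neq\emptyset$, the matrix $\pi(e_I)$ anticommutes with $\beta$ or with some $\gamma_j$, so it is traceless, and $\operatorname{tr}\pi(a^*a)=N|a|^2$. Hence, if $0\neq u\in H^1(\R^d,\cC)$ solves $(\ds+M)u=0$, then $\pi(u)\xi$ is a zero mode of $H_V$ for a suitable $\xi\in\C^N$.

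\section{Zero modes in dimensions \texorpdfstring{$d\ge3$}{d>=3}}

In this section, $d\ge3$ and we prove Theorem~\ref{thm:zero}. Let $\dot H^1\subset L^{2d/(d-2)}$ be the completion of $C_c^\infty(\R^d,\cC)$ for the norm $\nrm{\nabla u}{L^2}$. The map $\ds:\dot H^1\to L^2$ is a surjective isometry, and we call $G_0$ its inverse. Multiplication by $W\in L^d$ is compact from $\dot H^1$ to $L^2$, with norm at most $C\nrm{W}{L^d}$.

\subsection{A zero mode for a matrix potential}

We set $\rho(x):=1+|x|^2$.

\begin{lemma}[The model potential]\label{lem:model}
There is a smooth map $W_0:\R^d\to\cS$ with $\nrm{W_0(x)}{\rm op}\le d/\rho(x)$, such that $\ds+W_0$ has a nontrivial kernel in $H^1(\R^d,\cC)$.
\end{lemma}

\begin{proof}
Let $\cC^+=\cC\oplus\cC e_0$ be the Clifford algebra with one more generator $e_0$. Choose $k\in\{0,2\}$ such that $d+1-k\equiv0$ or $1\pmod4$, and set
\[
 \Omega_1:=e_0e_1e_2e_3,\qquad\Omega_2:=e_ke_{k+1}\cdots e_d,\qquad\Pi:=\tfrac14(1+\Omega_1)(1+\Omega_2).
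\]
We have $\Omega_i^*=\Omega_i$ and $\Omega_i^2=1$. The two elements commute, because $\Omega_2$ contains an even number of the factors of $\Omega_1$. So $\Pi=\Pi^*=\Pi^2$, and $\Pi\ne0$ since its scalar part is at least $1/4$. Each $e_j$, $0\le j\le d$, is a factor of some $\Omega_i$, and then $\hat\Omega_ie_j=-e_j\Omega_i$. This gives $\hat\Pi e_j\Pi=\hat\Pi\hat\Omega_ie_j\Pi=-\hat\Pi e_j\Pi$, so that
\begin{equation}\label{eq:isotropic}
 \hat\Pi\,y\,\Pi=0\qquad\text{for all }y\in\operatorname{span}(e_0,\dots,e_d).
\end{equation}

Consider the unit vector $n:=\rho^{-1/2}(e_0+x)$, the orthogonal projection $P:=n\Pi n$, and
\[
 w:=e_0P-\hat Pe_0.
\]
Writing $P=P_0+e_0P_1$ with $P_0,P_1\in\cC$, we find $w=2P_1\in\cC$. Since $P^\dagger=\hat P$, we have $w^\dagger=w$. Since $e_0w=P-e_0\hat Pe_0$ is a difference of two orthogonal projections, $\nrm{w}{\rm op}\le1$. Finally, $ne_0n$ is a vector, so~\eqref{eq:isotropic} gives $\hat Pe_0P=0$, and $wP=e_0P$.

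The nonzero function $u:=\rho^{-d/2}(e_0+x)\Pi$ belongs to $H^1(\R^d,\cC^+)$, satisfies $Pu=u$, and
\[
 \ds u=d\rho^{-d/2-1}(1-xe_0)\Pi=\frac d\rho\,e_0u=\frac d\rho\,wu.
\]
We set $W_0:=-dw/\rho$. If $u=u_1+u_2e_0$, where $u_1,u_2$ take values in $\cC$, then both $u_1$ and $u_2$ are in the kernel of $\ds+W_0$.
\end{proof}

The bound on $W_0$ allows us to describe the whole kernel.

\begin{lemma}[Structure of the kernel]\label{lem:kernel}
The kernel of $\ds+W_0$ in $\dot H^1$ is $\{u_0a,\ a\in\cC\}$, for a smooth function $u_0\in H^1$ such that $c:=u_0(0)$ satisfies $c=c^*=c^2\ne0$ and $u_0c=u_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an integral identity.} For a smooth $u$, we set $X_j:=\rho^{-d/2}\partial_j(\rho^{d/2}u)=\partial_ju+d\,x_ju/\rho$ and $Y:=\sum e_jX_j$. We claim that, if $u$ has compact support,
\begin{equation}\label{eq:twistor}
 \int\rho\sum_{j=1}^d\Big|X_j-\frac1de_jY\Big|^2=\frac{d-1}d\,E(u),\qquad
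 E(u):=\int\rho|\ds u|^2-d^2\int\frac{|u|^2}\rho.
\end{equation}
This is the identity behind Friedrich's inequality on the sphere~\cite{Fri}, see also~\cite{FL}. To check it, let $J:=2\int\langle xu,\ds u\rangle+d\int|u|^2$. Integrations by parts give $\int\rho|\nabla u|^2=\int\rho|\ds u|^2+J$, and then
\[
 \int\rho\sum_j|X_j|^2=E(u)+J,\qquad\int\rho|Y|^2=E(u)+d\,J.
\]
Since $\sum|X_j-\frac1de_jY|^2=\sum|X_j|^2-\frac1d|Y|^2$, the claim follows.

\smallskip
\noindent\textbf{Step 2: the map $u\mapsto u(0)$ is injective on the kernel.} Let $u\in\dot H^1$ be in the kernel. It is smooth by ellipticity, and $|u|\le C|x|^{1-d}*(\rho^{-1}|u|)$. Since $\rho^{-1}\in L^{2d/3}$, the Hardy--Littlewood--Sobolev inequality improves $u\in L^{2d/(d-2)}$ to $u\in L^{2d/(d-1)}$, and then to $u\in L^2$. We apply~\eqref{eq:twistor} to $\chi(\cdot/R)u$, where $\chi$ is a cut-off equal to $1$ on the unit ball, and let $R\to\infty$. The error $\int\rho|\nabla(\chi(\cdot/R))|^2|u|^2\le C\int_{|x|>R}|u|^2$ tends to $0$, and $E(u)\le0$ because $|\ds u|\le d|u|/\rho$. So the left-hand side of~\eqref{eq:twistor} vanishes for $u$. In other words, $F:=\rho^{d/2}u$ satisfies $\partial_jF=e_jb$ for all $j$, with $b:=\ds F/d$.

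From $\partial_k\partial_jF=\partial_j\partial_kF$ we get $e_j\partial_jb=-e_k\partial_kb$ for $j\ne k$. As $d\ge3$, the function $b$ is constant, and $u=\rho^{-d/2}(u(0)+xb)$. The equation at $x=0$ gives $b=-W_0(0)u(0)/d$. So $u(0)$ determines $u$.

\smallskip
\noindent\textbf{Step 3: conclusion.} The values $u(0)$ form a nonzero right ideal of $\cC$. The orthogonal projection on this ideal commutes with right multiplications, so it is the left multiplication by some $c=c^*=c^2$. Let $u_0$ be the element of the kernel with $u_0(0)=c$. By Step~2, every $u$ in the kernel equals $u_0u(0)$. In particular, $u_0=u_0c$.
\end{proof}

\subsection{Matrix potentials as limits of scalar potentials}

We fix a closed ball $\mathcal B$ in a finite-dimensional space of parameters. A \emph{family} is a smooth compactly supported map $(s,x)\in\mathcal B\times\R^d\mapsto W_s(x)\in\cC$. Convergence of families is meant in $L^d(\R^d)$, uniformly in $s$. A \emph{sequence of correctors} is a sequence $(U_n)$ such that each $U_n-1$ is a family, and $U_n\to1$ uniformly on $\mathcal B\times\R^d$. We say that a family $W$ is \emph{reachable} if there are \textbf{real-valued} families $M_n$ and correctors $U_n$ such that
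\[
 \ds U_n+M_nU_n\longrightarrow W.
\]

\begin{proposition}[Homogenization]\label{prop:reach}
Every family with values in $\cS$ is reachable.
\end{proposition}

\begin{proof}
\textbf{Step 1: two stability properties.} Real families are reachable, with $U_n=1$. The sum of a reachable family and a real family is clearly reachable. We claim that
\begin{equation}\label{eq:transitive}
 \text{if the $W_n$ are reachable, the $U_n$ are correctors and }\ds U_n+W_nU_n\to W,\text{ then $W$ is reachable.}
\end{equation}
Indeed, fix $n$, and let $(M_k,\widetilde U_k)$ be a sequence associated with $W_n$. Then
\[
 (\ds+M_k)(\widetilde U_kU_n)=(\ds\widetilde U_k+M_k\widetilde U_k)U_n+\sum_je_j\widetilde U_k\partial_jU_n\xrightarrow[k\to\infty]{}W_nU_n+\ds U_n,
\]
and we take a diagonal sequence. Next, let $W$ and $W'$ be reachable, and let $(M_n,U_n)$ be associated with $W'$. Then $\ds U_n+(W+M_n)U_n\to W+W'$, so $W+W'$ is reachable by~\eqref{eq:transitive}. It is therefore enough to reach $he_I$, for a real family $h$ and $|I|\equiv0,3\pmod4$.

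\smallskip
\noindent\textbf{Step 2: the case $|I|=3$.} After relabelling, $e_I=\tau:=e_1e_2e_3$. For $\theta\in\R$, we consider the periodic function $\nu:=\nu_1+\nu_2$, where
\[
 \nu_1(y):=\cos y_1\cos y_3,\qquad\nu_2(y):=\cos(y_1+y_2)\cos(y_3+\theta).
\]
We denote by $\langle\cdot\rangle$ the average over the torus $(\R/2\pi\mathbb Z)^3$. The operator $\ds$ is invertible on trigonometric polynomials of average zero, so we can define $q_0:=1$ and
\[
 \ds q_l=-\nu q_{l-1}+\langle\nu q_{l-1}\rangle,\qquad\langle q_l\rangle=0,\qquad1\le l\le4.
\]
We claim that
\begin{equation}\label{eq:averages}
 \langle\nu q_0\rangle=\langle\nu q_1\rangle=\langle\nu q_2\rangle=0\qquad\text{and}\qquad\langle\nu q_3\rangle=\frac{\sin2\theta}{1440}\,\tau.
\end{equation}
The translation by $\pi$ in $y_3$ changes $\nu$ into $-\nu$, and by induction $q_l$ into $(-1)^lq_l$. So $\langle\nu q_0\rangle=\langle\nu q_2\rangle=0$. Since $-\Delta\nu_1=2\nu_1$ and $-\Delta\nu_2=3\nu_2$, we have $q_1=\frac12\nabla\nu_1+\frac13\nabla\nu_2$. Up to the gradient of a periodic function, the vector field $F:=\nu q_1$ is thus equal to
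\begin{equation}\label{eq:F}
 \frac{\nu_2\nabla\nu_1-\nu_1\nabla\nu_2}{12}
 =\frac1{48}\sum_\pm\Big(2\sin\theta\,\cos(k_\pm\cdot y)\,e_3+\big(\cos\theta+\cos(2y_3+\theta)\big)\sin(k_\pm\cdot y)\,k_\mp\Big),
\end{equation}
where $k_+:=(2,1,0)$ and $k_-:=(0,1,0)$. In particular $\langle F\rangle=0$, and $q_2=-\ds^{-1}F$. An integration by parts gives
\[
 \langle\nu q_3\rangle=-\langle(\ds q_1)^\dagger q_3\rangle=-\langle q_1^\dagger\,\ds q_3\rangle=\langle q_1^\dagger\nu q_2\rangle=\langle F\,\ds^{-1}F\rangle.
\]
A Fourier mode $a\cos(k\cdot y)+b\sin(k\cdot y)$ of $F$, with $a,b\in\R^3$, is sent by $\ds^{-1}$ to $|k|^{-2}k\,(a\sin(k\cdot y)-b\cos(k\cdot y))$. Its contribution to the last average is
\[
 \frac{bka-akb}{2|k|^2}=\frac{\det(k,a,b)}{|k|^2}\,\tau.
\]
Gradients add multiples of $k$ to $a$ and $b$, so we may replace $F$ by~\eqref{eq:F}. For the four frequencies $k_+\pm2e_3$ and $k_-\pm2e_3$, the vectors $a$ and $b$ are parallel. Only $k_+$ and $k_-$ contribute, and
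\[
 \langle\nu q_3\rangle=\frac{\sin2\theta}{48^2}\Big(\frac{\det(k_+,e_3,k_-)}5+\det(k_-,e_3,k_+)\Big)\tau=\frac{\sin2\theta}{48^2}\Big(-\frac25+2\Big)\tau.
\]
This proves~\eqref{eq:averages}.

Given a real family $a$ and $\delta>0$, we now set
\[
 M_\delta:=\delta^{-3}a\,\nu(x/\delta^4),\qquad U_\delta:=1+\sum_{l=1}^4\delta^la^lq_l(x/\delta^4).
\]
With uniform errors supported in the support of $a$, we have
\[
 \ds U_\delta+M_\delta U_\delta=\sum_{l=1}^4\delta^{l-4}a^l\langle\nu q_{l-1}\rangle+O(\delta)=\frac{\sin2\theta}{1440}\,a^4\tau+O(\delta).
\]
Taking $\theta=\pm\pi/4$, we see that $\pm a^4\tau$ is reachable for every real family $a$. Any real family can be written as $h=a_+^4-a_-^4$, with $a_+=\chi(K+h)^{1/4}$ and $a_-=\chi K^{1/4}$, where $K>\sup|h|$ and $\chi$ is a cut-off equal to $1$ on the support of $h$. So $h\tau$ is reachable.

\smallskip
\noindent\textbf{Step 3: the case $|I|\ge4$.} We argue by induction on $|I|$. Write $e_I=e_{I'}e_je_{I''}$ with $|I'|=|I|-4$ and $|I''|=3$. Set $a:=he_{I'}$ and $b:=\chi e_{I''}$, with $\chi$ as above, and $t:=x_j/\delta^2$. The family $W_\delta:=\delta^{-1}(a\cos t+b\sin t)$ is reachable by the induction hypothesis. The function $q_1:=-e_j(a\sin t-b\cos t)$ solves $e_j\partial_tq_1=-(a\cos t+b\sin t)$. The average in $t$ of $(a\cos t+b\sin t)q_1$ is
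\[
 \tfrac12(ae_jb-be_ja)=\tfrac12\big(ae_jb+(ae_jb)^\dagger\big)=he_I.
\]
So there is $q_2$, periodic in $t$ with average zero, such that $e_j\partial_tq_2=he_I-(a\cos t+b\sin t)q_1$. With $U_\delta:=1+\delta q_1+\delta^2q_2$, we get $\ds U_\delta+W_\delta U_\delta=he_I+O(\delta)$, and we conclude with~\eqref{eq:transitive}.
\end{proof}

\subsection{Adding the mass at infinity}

A mass which is switched on slowly and far away is a small perturbation, however large it is.

\begin{lemma}\label{lem:mass}
For all $R,m>0$, there is a smooth function $0\le\mu\le m$, equal to $0$ on the ball $B_R$ and to $m$ outside a compact set, such that $\ds+\mu:H^1\to L^2$ has an inverse $G_\mu$, with $\nrm{G_\mu}{L^2\to\dot H^1}\le\sqrt2$. For every $W\in L^d(\R^d,\cC)$, we have
\[
 \nrm{W(G_\mu-G_0)}{L^2\to L^2}\xrightarrow[R\to\infty]{}0\qquad\text{uniformly in }m.
\]
\end{lemma}

\begin{proof}
We take $\mu$ radial. It rises from $0$ to some small $\mu_0>0$ on $[R,R+1]$, with slope at most $\frac18(R+1)^{-2}$, and then from $\mu_0$ to $m$, with slope at most $\mu_0^2$. So $|\nabla\mu|\le\mu^2+\frac18|x|^{-2}$. Hardy's inequality $\int|x|^{-2}|u|^2\le4\int|\nabla u|^2$ gives
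\[
 \nrm{(\ds+\mu)u}{L^2}^2=\int|\nabla u|^2+\mu^2|u|^2-\langle u,(\nabla\mu)u\rangle\ge\frac12\int|\nabla u|^2.
\]
The operator $\ds+\mu$ is injective, and it is a compact perturbation of the isomorphism $\ds+m:H^1\to L^2$. It is therefore invertible.

The function $h:=(G_\mu-G_0)f$ satisfies $\nrm{h}{L^{2d/(d-2)}}\le C\nrm{f}{L^2}$, and is harmonic in $B_R$. So $|h|\le CR^{1-d/2}\nrm{f}{L^2}$ on $B_{R/2}$. For $\ell\le R/2$, we get
\[
 \nrm{Wh}{L^2}\le C\big(R^{1-d/2}\nrm{W}{L^2(B_\ell)}+\nrm{W}{L^d(\R^d\setminus B_\ell)}\big)\nrm{f}{L^2}.
\]
We let $R\to\infty$, and then $\ell\to\infty$.
\end{proof}

\subsection{From approximate to exact zero modes}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\textbf{Step 1: a finite-dimensional reduction.} Let $u_0$ and $c$ be as in Lemma~\ref{lem:kernel}. For $x$ near $0$, the element $u_0^*u_0$ is invertible in the algebra $c\,\cC c$, whose unit is $c$. On this neighbourhood we set $v:=u_0(u_0^*u_0)^{-1}$, so that $v=vc$ and $v^*u_0=c$. We fix a real $g\in C_c^\infty$ supported there, with $\int g=1$, and define
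\[
 \cR u:=\int g\,v^*u\in c\,\cC,\qquad\cL z:=g\,\hat vz\quad\text{for }z\in\hat c\,\cC.
\]
We have $[u,\cL z]=(\cR u)^\dagger z$. Since $c^\dagger=\hat c$, it follows that
\begin{equation}\label{eq:z}
 \cR u=c\quad\Longrightarrow\quad[u,\cL z]=z.
\end{equation}
This applies in particular to $u=u_0$. Our space of parameters is $\cE:=\cS\cap\hat c\,\cC$. For $s\in\cE$ we have $s=(\hat cs)^\dagger=sc$. Hence the potential
\[
 W_s:=W_0+g\,\hat v\,s\,v^*,
\]
which takes values in $\cS$, satisfies $(\ds+W_s)u_0=\cL s$. Consider
\[
 \cT_s:L^2\times\hat c\,\cC\to L^2\times c\,\cC,\qquad\cT_s(f,z):=(f+W_sG_0f-\cL z,\ \cR G_0f).
\]
By construction,
\begin{equation}\label{eq:exact}
 \cT_s(\ds u_0,s)=(0,c).
\end{equation}

The operator $\cT_0$ is a compact perturbation of the isomorphism $(f,z)\mapsto(f,\hat z)$. Let us check that it is injective. If $\cT_0(f,z)=0$, then $u:=G_0f$ satisfies $(\ds+W_0)u=\cL z$ and $\cR u=0$. The quantity $[u_0,(\ds+W_0)u]$ vanishes for $u\in C_c^\infty$ by~\eqref{eq:sym}, hence for $u\in\dot H^1$, because $u_0\in L^2$. So $z=0$ by~\eqref{eq:z}. Then $u=u_0a$ with $ca=\cR u=0$, and $u=u_0ca=0$. So $\cT_0$ is invertible, and we can fix a ball $\mathcal B=\{s\in\cE,\ |s|\le r\}$, $r>0$, on which $\cT_s^{-1}$ exists and is uniformly bounded.

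\smallskip
\noindent\textbf{Step 2: passing to scalar potentials.} Let $\delta>0$ be small. We cut off $W_0$ at a large distance and apply Proposition~\ref{prop:reach}. This gives a real family $M_s$ and a family $U_s-1$ such that
\[
 \forall s\in\mathcal B,\qquad\nrm{U_s-1}{L^\infty}+\nrm{\ds U_s+M_sU_s-W_s}{L^d}\le\delta.
\]
We may assume that $\eps\le1$. We choose $m>\eps^{-1}\sup_s\nrm{M_s}{L^\infty}$, and take $\mu$ from Lemma~\ref{lem:mass}, with $R$ so large that $B_R$ contains the supports of all $M_s$ and $U_s-1$. Let $A_s:=\ds+M_s+\mu$. Since $U_s=1$ on the support of $\mu$,
\[
 U_s^\dagger A_s(U_su)=\sum_jU_s^\dagger e_jU_s\,\partial_ju+U_s^\dagger(\ds U_s+M_sU_s)u+\mu u=(\ds+\mu+W_s+E_s)u,
\]
where $\nrm{E_s}{\dot H^1\to L^2}\le C\delta$. By Lemma~\ref{lem:mass}, the operator
\[
 \widetilde\cT_s(f,z):=\big(U_s^\dagger A_s(U_sG_\mu f)-\cL z,\ \cR G_\mu f\big)
\]
therefore satisfies $\sup_{s\in\mathcal B}\|\widetilde\cT_s-\cT_s\|\le C\delta$ for $R$ large enough, with $C$ independent of $\delta$. For small $\delta$, the equation $\widetilde\cT_s(f,z)=(0,c)$ thus has a unique solution $(f(s),z(s))$. It is continuous in $s$, and $|z(s)-s|\le r$ by~\eqref{eq:exact}.

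\smallskip
\noindent\textbf{Step 3: the fixed point.} The function $u:=G_\mu f(s)\in H^1$ satisfies $\cR u=c$ and $U_s^\dagger A_s(U_su)=\cL z(s)$. By~\eqref{eq:z} and~\eqref{eq:sym},
\[
 z(s)=[u,\cL z(s)]=[U_su,A_s(U_su)]\in\cS.
\]
So $z(s)\in\cE$, and $s\mapsto s-z(s)$ is a continuous map from $\mathcal B$ to itself. By Brouwer's theorem, $z(s)=0$ for some $s\in\mathcal B$. For this $s$ we have $A_s(U_su)=0$ and $U_su\ne0$, because $U_s$ is pointwise invertible and $\cR u\ne0$.

The potential $V:=m-M_s-\mu\in C_c^\infty$ thus creates a zero mode. The supports of $M_s$ and $\mu$ are disjoint, so $-\eps m\le M_s+\mu\le m$, that is $0\le V\le(1+\eps)m$. A dilation gives the result for any prescribed value of $m$.

Finally, $\alpha_*(p,d)\le\nrm{V}{L^p}$, which gives $\limsup_{p\to\infty}\alpha_*(p,d)\le(1+\eps)m$. On the other hand, \eqref{eq:apriori} gives $\alpha_*(p,d)\ge m^{1-d/p}/c_{d,p}$, and $c_{d,p}\to1$ as $p\to\infty$.
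\end{proof}

\section{The Keller problem in dimension \texorpdfstring{$2$}{2}}

In this section we prove Theorem~\ref{thm:2d}. In the rest of the article, $m=1$.

After a change of spin basis, $(\gamma_1,\gamma_2)=(\sigma_3,\sigma_1)$. The operator $A:=\bgamma\cdot\nabla+M$ is then real, and it is enough to take real spinors $(u_1,u_2)$ in~\eqref{eq:lambda1}. We identify spinors and vectors with complex numbers, $u=u_1+\ri u_2$. Then
\begin{equation}\label{eq:square}
 Au=2\partial_{\bar z}\bar u+Mu\qquad\text{and}\qquad2\bar u\,Au=\operatorname{div}(u^2)-\ri\operatorname{curl}(u^2)+2M|u|^2.
\end{equation}
So, where $Au=0$, we have locally
\begin{equation}\label{eq:Theta}
 u^2=\nabla\Theta\qquad\text{and}\qquad\Delta\Theta=-2M|\nabla\Theta|.
\end{equation}
Conversely, \eqref{eq:Theta} implies $Au=0$ wherever $u\ne0$. Note also that $|A(\chi u)-\chi Au|=|\nabla\chi||u|$ for real $\chi$.

\subsection{The lower bound}

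We prove that $\nrm{u}{L^2}\le C(1+\nrm{V}{L^p}^p)\nrm{Au}{L^2}$ for all $u\in H^1$. By density, we may assume that $V\in C_c^\infty$. Since there are no zero modes in dimension $2$~\cite{GV}, the operator $A$ has a bounded inverse $G$. In the next two lemmas, all balls have the same arbitrary centre.

\begin{lemma}[Control away from the source]\label{lem:far}
Let $f\in C_c^\infty(B_\ell)$ and $u:=Gf$. For every real, compactly supported Lipschitz function $\chi$ which vanishes on $B_{2\ell}$, we have
\begin{equation}\label{eq:far}
 \nrm{\chi u^2}{L^2}\le\frac2\ell\,\nrm{u}{L^2(B_{2\ell})}^2\big(\nrm{\chi M}{L^2}+\nrm{\nabla\chi}{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is smooth. It decays exponentially, since $(1-\Delta)u=0$ near infinity. Outside $B_\ell$ the field $u^2$ is curl-free, and its circulation on large circles tends to $0$. So~\eqref{eq:Theta} holds on $\R^2\setminus B_\ell$ with a single-valued $\Theta$, which has a limit $\Theta_\infty$ at infinity.

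We claim that $\Theta(\R^2\setminus B_r)=\Theta(\partial B_r)$ for all $r\ge\ell$. Both sets are intervals, and the second one is compact. If they differ, Sard's theorem provides a regular value $t\neq\Theta_\infty$ which belongs to the first and not to the second. The set $\{\Theta=t\}\setminus B_r$ is then a nonempty compact curve without boundary, so it contains a smooth Jordan curve. Along this curve, $\nabla\Theta$ is a nonvanishing normal field, and its winding number is $\pm1$ by the theorem of turning tangents. This is impossible, because the winding number of $u^2$ is even.

The oscillation $\omega$ of $\Theta$ on $\R^2\setminus B_{2\ell}$ is therefore at most $\int_{\partial B_r}|u|^2$ for each $r\in(\ell,2\ell)$. Averaging in $r$ gives $\omega\le\ell^{-1}\nrm{u}{L^2(B_{2\ell})}^2$. We normalize $\Theta$ so that $|\Theta|\le\omega$ outside $B_{2\ell}$, and test~\eqref{eq:Theta} against $\chi^2\Theta$. This gives
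\[
 \int\chi^2|\nabla\Theta|^2\le2\omega\int\big(|\chi M|+|\nabla\chi|\big)|\chi\nabla\Theta|,
\]
and we conclude with the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Control near the source]\label{lem:near}
There are universal constants $K\ge4$ and $\eps_0,C>0$ such that, if $\nrm{M}{L^2(B_{4K\ell})}\le\eps_0$ and $f\in C_c^\infty(B_\ell)$, then $\nrm{Gf}{L^2(B_{3\ell})}\le C\ell\nrm{f}{L^2}$.
\end{lemma}

\begin{proof}
We only use the equation $Au=f$ and~\eqref{eq:far}, which are both scale invariant, so we take $\ell=1$. Let $\eps_0\le1$. We apply~\eqref{eq:far} with a cut-off which equals $1$ on $B_{2K}\setminus B_K$ and is supported in $B_{4K}\setminus B_{K/2}$. We get
\[
 \nrm{u}{L^4(B_{2K}\setminus B_K)}\le C\nrm{u}{L^2(B_2)},
\]
with $C$ independent of $K$. Let $\zeta$ be a cut-off equal to $1$ on $B_K$ and supported in $B_{2K}$, with $\nrm{\nabla\zeta}{L^{12/5}}\le CK^{-1/6}$. The Cauchy transform maps $L^{3/2}$ to $L^6$, so
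\begin{align*}
 \nrm{\zeta u}{L^6}&\le C\big(\nrm{f}{L^{3/2}}+\eps_0\nrm{\zeta u}{L^6}+\nrm{\nabla\zeta}{L^{12/5}}\nrm{u}{L^4(B_{2K}\setminus B_K)}\big)\\
 &\le C\nrm{f}{L^2}+C(\eps_0+K^{-1/6})\nrm{\zeta u}{L^6}.
\end{align*}
The last term can be absorbed if $K$ is large and $\eps_0$ is small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:2d}]
We set $\mathcal V:=1+\nrm{V}{L^p}^p$, and prove that $\|G\|\le C\mathcal V$.

\smallskip
\noindent\textbf{Step 1: reduction to a set of area $O(\mathcal V)$.} Let $E_0$ be the union of the unit lattice squares on which the $L^p$ norm of $V$ exceeds $\eps_1$. Let $E$ be the union of the lattice squares which touch $E_0$, and $\chi_0:=(1-\dist(\cdot,E_0))_+$. If $\eps_1=\eps_1(p)$ is small, Sobolev's inequality on each square gives
\[
 \nrm{V\1_{\R^2\setminus E_0}w}{L^2}\le\tfrac12\nrm{w}{H^1}=\tfrac12\nrm{(\bgamma\cdot\nabla+1)w}{L^2}.
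\]
So $\nrm{w}{L^2}\le2\nrm{Aw}{L^2}$ if $w$ vanishes on $E_0$. With $w=(1-\chi_0)u$, we find $\nrm{u}{L^2}\le2\nrm{Au}{L^2}+3\nrm{u}{L^2(E)}$ for all $u\in H^1$. The same holds for $A^*=-\bgamma\cdot\nabla+M$. Hence
\begin{equation}\label{eq:GE}
 \|G\|\le2+3\|\1_EG\|=2+3\|G^*\1_E\|\le8+9\|\1_EG\1_E\|.
\end{equation}
The set $E$ consists of at most $C\mathcal V$ squares. Since $M^2\le C(1+|V|^p)$, its $4K$-neighbourhood $E'$ satisfies $|E'|+\int_{E'}M^2\le C\mathcal V$.

\smallskip
\noindent\textbf{Step 2: a dyadic decomposition.} We call a dyadic square $S\subset E$, of side $\ell_S\le1$ and centre $x_S$, \emph{good} if $\nrm{M}{L^2(B_{4K\ell_S}(x_S))}\le\eps_0$. Since $M$ is bounded, the maximal good squares form a finite partition $\mathcal P$ of $E$. For a given side, the balls $B_{4K\ell_S}(x_S)$ have bounded overlap, so at most $C\mathcal V$ squares of this side fail to be good. A square of $\mathcal P$ either has side $1$, or has a parent which is not good. So $\mathcal P$ contains at most $C\mathcal V$ squares of each side, and
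\[
 \sum_{S\in\mathcal P}\ell_S\le C\mathcal V.
\]

\smallskip
\noindent\textbf{Step 3: conclusion.} Let $S\in\mathcal P$, let $f$ be smooth and supported in $S$, and let $u=Gf$. Let $\chi$ be the product of $(1-\dist(\cdot,E))_+$ with a cut-off which vanishes on $B_{2\ell_S}(x_S)$ and equals $1$ outside $B_{3\ell_S}(x_S)$. Then $\nrm{\chi M}{L^2}+\nrm{\nabla\chi}{L^2}\le C\mathcal V^{1/2}$. The two lemmas give
\[
 \int_E|u|^2\le\int_{B_{3\ell_S}(x_S)}|u|^2+|E|^{1/2}\nrm{\chi u^2}{L^2}\le C\ell_S\mathcal V\nrm{f}{L^2}^2.
\]
We deduce that $\|\1_EG\1_E\|^2\le\sum_{S\in\mathcal P}\|\1_EG\1_S\|^2\le C\mathcal V^2$, and we conclude with~\eqref{eq:GE}.
\end{proof}

\subsection{The upper bound}

Since $\Lambda$ is nonincreasing and bounded by $1$, the upper bound in Theorem~\ref{thm:2d} follows from the next result.

\begin{proposition}[A space-filling domain wall]
For each $n\ge1$, there is a bounded, compactly supported $V$ with $\nrm{V}{L^p}^p\le C9^n$ and $\lambda_1(V)\le C9^{-n}$, where $C$ depends only on $p$.
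\end{proposition}

\begin{proof}
We construct a function $\varphi$ without critical points, whose zero set fills a square of area of order $9^n$, and a function $\eta$ which varies slowly along this zero set.

\smallskip
\noindent\textbf{Step 1: a fixed pattern.} Let $S:=[-1,1]^2$, and let $z_{-4},\dots,z_4$ be the nine points of $\{0,\pm\frac23\}^2$. There is a smooth diffeomorphism $\Psi=(\Psi_1,\Psi_2)$ of $S$, equal to the identity near $\partial S$, such that
\[
 \Psi\Big(z_j+\frac x6\Big)=\Big(\frac j5+\frac{x_1}{20},\frac{x_2}3\Big)\qquad\text{for $x$ in a neighbourhood of $S$ and }|j|\le4.
\]
Indeed, these nine affine maps preserve the orientation, and their sources, as well as their images, are disjoint and interior to $S$. By the disc theorem~\cite[Chapter~8, Section~3]{Hir}, two orientation-preserving embeddings of finitely many disjoint closed discs in the open square differ by a compactly supported diffeomorphism.

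Let $\zeta:[-1,1]\to[-1,1]$ be the continuous function which satisfies $\zeta(\frac j5+\frac t{20})=\frac{2j+t}9$ for $|t|\le1$ and $|j|\le4$, and is locally constant elsewhere. We fix a Lipschitz function $\eta_*:S\to[-1,1]$ with $\eta_*=\zeta(x_1)$ for $|x_2|\le\frac13$, and $\eta_*=x_1$ on $\partial S$. Outside the nine squares $z_j+\frac16S$, the function $\eta_*\circ\Psi$ is locally constant on $\{|\Psi_2|<\frac13\}$.

\smallskip
\noindent\textbf{Step 2: enlarging the nine squares.} For $k\ge1$, let $\delta_k:=(k+1)^{-2}$ and $r_k:=(1-\delta_k)/3$. Note that $\prod_k(1-\delta_k)=\frac12$. Let $\chi_k$ be smooth, even and nonincreasing on $\R_+$, equal to $1$ on $[0,1-\frac23\delta_k]$ and to $0$ beyond $1-\frac13\delta_k$, with $|\chi_k'|\le C\delta_k^{-1}$ and $|\chi_k''|\le C\delta_k^{-2}$. We define $F_k:S\to S$ by
\[
 F_k\Big(z_j+\frac x3\Big):=z_j+\frac{h(x)x}3\quad\text{for }x\in S,\qquad h(x):=1-\Big(1-\frac1{2(1-\delta_k)}\Big)\chi_k(x_1)\chi_k(x_2).
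\]
We have $\frac12\le h\le1$ and $x\cdot\nabla h\ge0$. So $F_k$ is a diffeomorphism, with Jacobian $h(h+x\cdot\nabla h)\ge\frac14$. It is the identity near $\partial S$, and $F_k(z_j+r_kx)=z_j+x/6$ for $x$ near $S$. Moreover,
\[
 |DF_k|+|(DF_k)^{-1}|\le C\delta_k^{-1},\qquad|D^2F_k|\le C\delta_k^{-2}.
\]

\smallskip
\noindent\textbf{Step 3: iteration.} We set $(\eta_0,\varphi_0):=(x_1,x_2)$ on $S$. For $k\ge1$, we define on the squares $z_j+r_kS$
\[
 \varphi_k(z_j+r_kx):=\frac{\varphi_{k-1}(x)}3,\qquad\eta_k(z_j+r_kx):=\frac{2j+\eta_{k-1}(x)}9,
\]
and on the rest of $S$ we set $\varphi_k:=\Psi_2\circ F_k$ and $\eta_k:=\eta_*\circ\Psi\circ F_k$. By induction, $\varphi_k=x_2$ near $\partial S$ and $\eta_k=x_1$ on $\partial S$, so the definitions match. The function $\varphi_k$ is smooth and has no critical point, and $\eta_k$ is Lipschitz with $|\eta_k|\le1$.

Let $T:=3^n$ and $D:=[-T,T]\times[-2T,2T]$. On $TS$ we set $\varphi:=T\varphi_n(\cdot/T)$ and $\eta:=\eta_n(\cdot/T)$. On $D\setminus TS$ we set $\varphi:=x_2$ and $\eta:=x_1/T$. With $t_k:=Tr_n\cdots r_{k+1}\in[\frac123^k,3^k]$, the square $TS$ is the union of the following pieces.
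\begin{itemize}
\item There are $9^n$ squares of half-side $t_0$. On these, $\varphi$ is affine, $|\varphi|\le1\le|\nabla\varphi|\le2$, and $|\nabla\eta|\le2\cdot9^{-n}$.
\item For $1\le k\le n$, there are $9^{n-k}$ \emph{frames} of generation $k$. Each of them is a square of half-side $t_k$ with nine subsquares removed.
\end{itemize}
On a frame of generation $k$ and centre $x_0$, in the variable $y=(x-x_0)/t_k$, we have $\varphi=3^k\Psi_2(F_k(y))$ and $\eta=\text{const}+9^{k-n}\eta_*(\Psi(F_k(y)))$. Therefore, on this frame,
\begin{equation}\label{eq:frame}
 c\delta_k\le|\nabla\varphi|\le\frac C{\delta_k},\qquad|\Delta\varphi|\le\frac{C}{3^k\delta_k^2},\qquad|\nabla\eta|\le\frac{C3^k}{9^n\delta_k}\1_{\{|\varphi|\ge3^{k-1}\}}.
\end{equation}
Since the Jacobian of $\Psi\circ F_k$ is bounded from below, we also have
\begin{equation}\label{eq:frame2}
 \int_{\rm frame}(1+|\varphi|)^{-p}\le C9^k\int_S(1+3^k|y_2|)^{-p}\,dy\le C3^k.
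\end{equation}

\smallskip
\noindent\textbf{Step 4: the potential and the test function.} On $D$, we set
\[
 \Theta:=\int_0^\varphi\frac{dt}{(1+t^2)^2},\qquad M:=-\frac{\Delta\Theta}{2|\nabla\Theta|}=-\frac{\Delta\varphi}{2|\nabla\varphi|}+\frac{2\varphi|\nabla\varphi|}{1+\varphi^2},
\]
and we take $V:=(1-M)\1_D$. The sequence $3^{-k}\delta_k^{-3}$ is bounded, so~\eqref{eq:frame} and~\eqref{eq:frame2} give
\[
 \nrm{V}{L^p}^p\le C9^n+C\sum_{k=1}^n9^{n-k}\,3^k\delta_k^{-p}\le C9^n.
\]
The field $\nabla\Theta$ does not vanish on the rectangle $D$, so it has a smooth square root $u$. By~\eqref{eq:square}, $Au=0$ in $D$. We have $|u|^2=(1+\varphi^2)^{-2}|\nabla\varphi|$. The function
\[
 w:=\min(1,2-|x_2|/T)\,(1-|\eta|)\,u
\]
vanishes on $\partial D$, and we extend it by zero. Adding the contributions of the small squares, of the frames and of $D\setminus TS$, we find
\[
 \nrm{Aw}{L^2}^2\le C9^{-n}+C\sum_{k=1}^n9^n\cdot\frac{9^k}{9^{2n}\delta_k^2}\cdot\frac{3^{-4k}}{\delta_k}+CT^{-4}\le C9^{-n}.
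\]
On $T(z_0+r_nS)$ we have $|\eta|\le\frac19$. This set contains $9^{n-1}$ of the small squares, so $\nrm{w}{L^2}^2\ge c9^n$. We conclude with~\eqref{eq:lambda1}.
\end{proof}

\section{Symmetry of optimal potentials}

\subsection{The radial problem and symmetry breaking}

We use the polar decomposition of~\cite[Section~5.3]{GV}. With $S_\gamma:=\bgamma\cdot x/|x|$, it reads
\[
 \bgamma\cdot\nabla=S_\gamma\Big(\partial_r+\frac{d-1}{2r}-\frac Kr\Big),\qquad S_\gamma K=-KS_\gamma,\qquad\Big(K-\frac12\Big)^2=-\Delta_{\mathbb S^{d-1}}+\frac{(d-2)^2}4,
\]
where $K$ is self-adjoint on $L^2(\mathbb S^{d-1},\C^N)$, with compact resolvent, and is injective if $d\ge3$. By the last identity, its eigenvalues lie in $\frac12\mathbb Z$, and in $\frac12+\mathbb Z$ if $d=2$. Since $C_c^\infty(\R^d\setminus\{0\})$ is dense in $H^1$, we get, for radial $V$,
\[
 \lambda_1(V)=\inf_\kappa\ \inf_{0\ne w\in C_c^\infty((0,\infty),\R^2)}\frac{\nrm{A_\kappa w}{L^2}}{\nrm{w}{L^2}},\qquad A_\kappa:=\partial_r-\frac\kappa r\sigma_3+M\sigma_1,
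\]
where $\kappa\ge\frac12$ runs over the positive eigenvalues of $K$.

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
\underline{Lower bound.} Let $V$ be radial with $\nrm{V}{L^p}\le\alpha$, and let $\lambda>\lambda_1(V)$. We take $\kappa$ and $w$ with $\nrm{w}{L^2}=1$ and $\nrm{A_\kappa w}{L^2}\le\lambda$. The matrix $\sigma_3\sigma_1$ is antisymmetric, so
\[
 \int_0^\infty\frac\kappa r|w|^2=-\langle\sigma_3w,A_\kappa w\rangle\le\lambda.
\]
This is a quantitative form of the monotonicity used in~\cite[Section~5.3]{GV}. With $R:=\kappa/(4\lambda)\ge1/(8\lambda)$, it gives $\int_0^{2R}|w|^2\le\frac12$. Let $\chi$ be equal to $0$ for $r\le R$, to $1$ for $r\ge2R$, and affine in between. With $M_R:=1-V\1_{\{r>R\}}$, we have
\[
 \nrm{\chi w}{L^2(\R)}\ge2^{-1/2}\qquad\text{and}\qquad\nrm{(\partial_r+M_R\sigma_1)(\chi w)}{L^2(\R)}\le\lambda+\frac\kappa R+\frac1R\le13\lambda.
\]
Let $J:=2^{p-1}\int_R^\infty|V|^p\,dr\le C\lambda^{d-1}\alpha^p$. Since $V\le\frac12+2^{p-1}|V|^p$, we have $\int_a^bM_R\ge\frac{b-a}2-J$ for $a<b$. The inverses of the operators $\partial_r\pm M_R$ on $L^2(\R)$ thus have one-sided kernels bounded by $\re^J\re^{-|r-r'|/2}$, and their norms are at most $2\re^J$. Diagonalizing $\sigma_1$, we obtain $2^{-1/2}\le26\lambda\re^J$, hence
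\[
 \log\frac1{37\lambda}\le C\lambda^{d-1}\alpha^p\qquad\text{for all }\lambda>\Lrad(\alpha).
\]
This inequality fails as $\lambda\to0$, so $\Lrad(\alpha)>0$. It also fails for $\lambda^{d-1}=c\,\alpha^{-p}\log\alpha$, if $c$ is small and $\alpha$ is large. This proves the lower bound.

\medskip
\noindent\underline{Upper bound.} For large $R$, let $V:=2$ on the shell $\{R-\log R<|x|<R\}$, and $V:=0$ elsewhere. Let $\chi$ rise linearly from $0$ to $1$ on $[R-\log R,R-\log R+1]$, and be constant on both sides. Since $(\partial_r+M)\re^{-|r-R|}=0$ for $r>R-\log R$, the function $w:=\chi\,\re^{-|r-R|}(1,1)^T$ satisfies $\nrm{A_\kappa w}{L^2}\le CR^{-1}\nrm{w}{L^2}$ for the smallest $\kappa$. So $\lambda_1(V)\le C/R$, while $\nrm{V}{L^p}^p\le CR^{d-1}\log R$. We choose $R^{d-1}=c\,\alpha^p/\log\alpha$, with $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}(2)]
If $d=2$, Theorem~\ref{thm:2d} and Proposition~\ref{prop:radial} show that $\Lambda(\alpha)/\Lrad(\alpha)\le C/\log\alpha$ for large $\alpha$. If $d\ge3$, then $\alpha_*<\infty$ by Theorem~\ref{thm:zero}. For $\alpha\ge\alpha_*$ we have $\Lambda(\alpha)=0<\Lrad(\alpha)$. As $\alpha\uparrow\alpha_*$ we have $\Lambda(\alpha)\to0$, while $\Lrad(\alpha)\ge\Lrad(\alpha_*)>0$.
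\end{proof}

\subsection{Symmetry for small \texorpdfstring{$\alpha$}{alpha}}

Recall that $q=1/(p-1)$. Let $Q\in H^1(\R^d)$ be the positive radial solution of
\[
 -\Delta Q+Q=2Q^{1+2q}.
\]
We use the following classical facts~\cite{Kwo,Wei,LT,CFL}.
\begin{enumerate}
\item[(a)] The function $Q$ is unique, and comparable to $(1+|x|)^{-\frac{d-1}2}\re^{-|x|}$.
\item[(b)] The kernel of $1-\Delta-2Q^{2q}$ is spanned by $Q$, and the kernel of $1-\Delta-2(1+2q)Q^{2q}$ is spanned by $\partial_1Q,\dots,\partial_dQ$.
\item[(c)] If $W\in L^p(\R^d,\R)$ and $-1$ is an eigenvalue of $-\Delta-2W$, then $\nrm{W}{L^p}\ge\nrm{Q^{2q}}{L^p}$, with equality only for the translates of $Q^{2q}$.
\end{enumerate}

Let $V$ be optimal for a small $\alpha$. Up to a reflection, which does not affect the conclusion, it is given by a solution $\phi$ of~\eqref{eq:Soler}. We set $\eps:=(1-\Lambda(\alpha)^2)^{1/2}$, and write $V=\eps^2W(\eps\,\cdot)$ and $\phi=\eps^{1/q}\psi(\eps\,\cdot)$. Then $W=f(\langle\psi,\beta\psi\rangle_{\C^N})$, and~\eqref{eq:Soler} becomes
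\begin{equation}\label{eq:fixed}
 \psi=T_\eps\,\cN(\psi),\qquad\cN(\psi):=f(\langle\psi,\beta\psi\rangle_{\C^N})\psi,\qquad T_\eps:=\big(1+\sqrt{1-\eps^2}\,\beta-\eps\bgamma\cdot\nabla\big)(1-\Delta)^{-1}.
\end{equation}
The convolution kernels of $T_\eps$, $\nabla T_0$ and $\eps^{-1}(T_\eps-T_0)$ are bounded by
\[
 k(x):=C|x|^{1-d}(1+|x|)^{\frac{d-1}2}\re^{-|x|}\in L^1\cap L^{p'}.
\]
Let $X$ and $Y$ be the real Banach spaces of continuous spinors with the norms $\sup|\psi|/Q$ and $\sup\re^{(1+q)|x|}|\psi|$ respectively. Since $k*\re^{-(1+q)|\cdot|}\le CQ$, the operators $T_\eps:Y\to X$ are bounded and depend continuously on $\eps$. For a unit vector $\xi\in\C^N$ with $\beta\xi=\xi$, we set
\[
 Z_\xi:=\operatorname{span}_\R\{\partial_1Q\,\xi,\dots,\partial_dQ\,\xi\}\oplus\{Q\xi',\ \beta\xi'=\xi',\ \operatorname{Re}\langle\xi,\xi'\rangle_{\C^N}=0\}.
\]
Orthogonality below refers to $\operatorname{Re}\langle\cdot,\cdot\rangle_{L^2}$.

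\begin{lemma}[Nonrelativistic limit]\label{lem:limit}
Let $(\eps_n,W_n,\psi_n)$ correspond to optimal potentials whose norms tend to $0$. Up to a subsequence and up to translations, there are unit vectors $\xi_n\to\xi$ in $\Ker(\beta-1)$ such that $\psi_n\perp Z_{\xi_n}$ and $\psi_n\to Q\xi$ in $X$.
\end{lemma}

\begin{proof}
\textbf{Step 1: uniform convergence.} We have $\eps_n\to0$. Define $t$ by $\alpha=t^{2-d/p}\nrm{Q^{2q}}{L^p}$. The first bound in~\eqref{eq:apriori}, for the potential $t^2Q^{2q}(t\,\cdot)$, gives $\eps^2\ge t^2-Ct^4$. Since $\nrm{W}{L^p}=\eps^{d/p-2}\alpha$, we get
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}\nrm{W_n}{L^p}\le\nrm{Q^{2q}}{L^p}.
\end{equation}
Let $g_n:=\psi_n/\nrm{\psi_n}{L^\infty}$, translated so that $|g_n(0)|\ge\frac12$. The sequence $g_n=T_{\eps_n}(W_ng_n)$ is bounded in $W^{1,p}$. Along a subsequence, $g_n\to g\ne0$ locally uniformly, $W_n\rightharpoonup W_\infty$ in $L^p$, and
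\[
 g=(1+\beta)(1-\Delta)^{-1}(W_\infty g).
\]
If $g\in L^r$ with $r>2$, this equation gives $g\in L^s$ with $\frac1s=\frac1r+\frac1p$. Since $g$ is bounded, finitely many steps give $g\in L^2$. So $\beta g=g$, and $-1$ is an eigenvalue of $-\Delta-2W_\infty$. By (c) and~\eqref{eq:limsup}, $W_n\to W_\infty$ strongly in $L^p$, and $W_\infty=Q^{2q}$ after a fixed translation. By (b), $g=aQ\xi$ with $a>0$, $|\xi|=1$ and $\beta\xi=\xi$. The relation $W_n=\nrm{\psi_n}{L^\infty}^{2q}f(\langle g_n,\beta g_n\rangle_{\C^N})$ now shows that $\nrm{\psi_n}{L^\infty}\to1/a$. Hence $W_n\psi_n\to Q^{1+2q}\xi$ in $L^p$. Since $k\in L^{p'}$, we deduce that $\psi_n\to Q\xi$ uniformly on $\R^d$.

\smallskip
\noindent\textbf{Step 2: orthogonality.} The functions $b_n(y):=\frac{1+\beta}2\int Q(x-y)\psi_n(x)\,dx$ converge uniformly to $(Q*Q)\xi$, whose modulus tends to $0$ at infinity and is maximal only at the origin. So $|b_n|$ has a maximum at some $y_n\to0$, and we translate again so that $y_n=0$. Let $\xi_n:=b_n(0)/|b_n(0)|$. This definition and the equation $\nabla|b_n|^2(0)=0$ give $\psi_n\perp Z_{\xi_n}$.

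\smallskip
\noindent\textbf{Step 3: decay.} Fix $\theta<1$ with $\theta(1+2q)>1+q$, and let $D_L:=\sup\re^{\theta\min(|x|,L)}|\psi_n|$. From $|\psi_n|\le k*|\psi_n|^{1+2q}$, we get
\[
 D_L\le\nrm{\re^{\theta|\cdot|}k}{L^1}\Big(C\re^{\theta R}+D_L\sup_{|x|>R}|\psi_n|^{2q}\Big).
\]
By Step~1, we can fix $R$ such that the last term is absorbed for all large $n$. Letting $L\to\infty$ gives $|\psi_n|\le C\re^{-\theta|x|}$. Together with the uniform convergence, this shows that $\cN(\psi_n)\to\cN(Q\xi)$ in $Y$. By~\eqref{eq:fixed}, $\psi_n\to Q\xi$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}(1)]
\textbf{Step 1: the linearized equation.} We have $\cN(\psi)=Q^{1+2q}\cN(\psi/Q)$, and $\cN$ is smooth near $\xi\in\C^N$. So $\cN:X\to Y$ is of class $C^1$ near $Q\xi$. The linearization of~\eqref{eq:fixed} at $(\eps,\psi)=(0,Q\xi)$ is
\[
 Lh:=h-T_0\Big(Q^{2q}\big(h+2q\operatorname{Re}\langle\xi,h\rangle_{\C^N}\,\xi\big)\Big),
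\]
and $\Ker L=Z_\xi$ by (b). The operator $1-L$ is compact on $X$. Indeed, cutting off $Q^{2q}$ outside a large ball $B_R$ produces an error which is small in norm. The kernels $y\mapsto T_0(x-y)/Q(x)$, for $x\in\R^d$, are bounded in $W^{1,1}(B_R)$, hence relatively compact in $L^1(B_R)$, and the Arzel\`a--Ascoli theorem applies.

\smallskip
\noindent\textbf{Step 2: the symmetric branch.} Let $X_\xi\subset X$ be the closed subspace of the spinors
\[
 \psi=\big(v(|x|)+w(|x|)S_\gamma\big)\xi,\qquad v,w\text{ real}.
\]
They satisfy $\langle\psi,\beta\psi\rangle_{\C^N}=v^2-w^2$ and are orthogonal to $Z_\xi$. The map $T_\eps\cN$ preserves $X_\xi$, and its action on $(v,w)$ does not depend on $\xi$. By Step~1, $L$ is invertible on $X_\xi$. The implicit function theorem gives, for small $\eps$, solutions
\[
 \psi_{\eps,\xi}=(v_\eps+w_\eps S_\gamma)\xi
\]
of~\eqref{eq:fixed}, where $v_\eps,w_\eps$ do not depend on $\xi$, and $(v_\eps/Q,w_\eps/Q)\to(1,0)$ uniformly as $\eps\to0$.

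\smallskip
\noindent\textbf{Step 3: optimizers lie on this branch.} Take a sequence as in Lemma~\ref{lem:limit}, and set $h_n:=\psi_n-\psi_{\eps_n,\xi_n}$. Both terms solve~\eqref{eq:fixed} and tend to $Q\xi$ in $X$, so $\nrm{Lh_n}{X}=o(\nrm{h_n}{X})$. Moreover, $h_n\perp Z_{\xi_n}$. Assume that $h_n\ne0$ along a subsequence. By compactness of $1-L$, the sequence $h_n/\nrm{h_n}{X}$ then has a nonzero limit point in $X$. This limit belongs to $\Ker L=Z_\xi$ and is orthogonal to $Z_\xi$, which is impossible. So $h_n=0$ for large $n$.

Since the initial sequence was arbitrary, there is $\alpha_->0$ such that, for $\alpha<\alpha_-$, every optimal potential is a translate of
\[
 x\mapsto\eps^2\big(v_\eps^2-w_\eps^2\big)^q(\eps|x|),\qquad\eps=\big(1-\Lambda(\alpha)^2\big)^{1/2}.
\]
This function is radial and positive, and it depends only on $\alpha$.
\end{proof}

\end{document}
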